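# DG affinity for all deformations of a scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit proved that the category of complete, graded quasi-coherent modules over a one-parameter quantization of a smooth complex variety is the derived category of a dg algebra. We prove this for all quasi-compact quasi-separated schemes, over any base ring, with any finite number of parameters, and without flatness. We also prove it for all curved deformations over derived Artin bases, which answers a question of Kurama. For a proper scheme, one generator lifts to all deformations over ordinary Artin or complete noetherian local bases. For general bounded dg algebras, we solve the curvature problem over commutative Artin rings: positively in characteristic $p$ and negatively in characteristic $0$.

## 1. Introduction

### 1.1. Previous results

For a quasi-compact quasi-separated (qcqs) scheme $X$, Bondal and Van den Bergh [BV] proved that $D_{qc}(X)\simeq D(\Lambda)$ for a dg algebra $\Lambda$ with bounded cohomology. Petit [Pe] proved the same for $D_{qcc}(\mathcal A)$, where $\mathcal A$ is a deformation algebroid over $\mathbb C[[\hbar]]$ on a smooth complex variety. He also determined the compact objects.

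To describe later work, we recall Lurie's framework. Let $k$ be a field. An $E_2$-algebra $A$ over $k$ is *Artin* if $H^*A$ is finite dimensional, $H^{>0}A=0$, and $H^0A$ is local with residue field $k$. This includes ordinary, dg and simplicial commutative Artin algebras.

For a compactly generated $k$-linear stable $\infty$-category $\mathcal C$, let $F_{\mathcal C}(A)$ be the space of compactly generated $A$-linear categories $\mathcal D$ equipped with an equivalence $k\otimes_A\mathcal D\simeq\mathcal C$. Lurie constructs a map
$$\theta:F_{\mathcal C}(A)\longrightarrow\Psi_{\mathcal C}(A)=\operatorname{Map}_{E_2}(\mathfrak D^2A,\,HH(\mathcal C)),$$
where $\mathfrak D^2$ is $E_2$-Koszul duality. The functor $\Psi_{\mathcal C}$ is a formal moduli problem, and $\pi_0\Psi_{\mathcal C}(k[\epsilon])=HH^2(\mathcal C)$. We call its points *curved deformations*.

If $\operatorname{RHom}$ between compact objects is bounded above, then $\theta$ is the inclusion of a union of connected components ([DAG, §5.3]; see also [BKP, §1]). The *curvature problem* asks whether $\theta$ is surjective. Keller and Lowen [KL] showed that curvature cannot be removed for arbitrary dg algebras. The strongest positive results known to me are the following.

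* Lowen and Van den Bergh [LV1] proved compact generation for flat deformations of a quasi-compact separated scheme over an ordinary Artin algebra.
* Lowen and Van den Bergh [LV2] and Blanc, Katzarkov and Pandit [BKP] solved the curvature problem over $k[[t]]$ for dg algebras with cohomology bounded above. Over $k[t]/t^n$, [LV2] assumes that the deformation extends one order further.
* Lurie [DAG, §5.3] solved it when there are enough unobstructible objects, as for affine schemes.
* Kurama [Ku] treated smooth proper $X$ with $H^0(X,\wedge^2T_X)=0$ over ordinary Artin rings. He asks whether $F_{D_{qc}(X)}$ is a formal moduli problem [Ku, Remark 11.3].

Other approaches obtain theories controlled by Hochschild cohomology by changing the notion of deformation [Le, Iw].

### 1.2. New results

Let $X$ be a qcqs scheme and let $t=(t_1,\dots,t_d)$ with $d\ge0$. By a *deformation algebroid* we mean a $\mathbb Z[t]$-linear algebroid stack $\mathcal A$ on $X$, with an $\mathcal O_X$-linear structure on $\mathcal A/(t)$, satisfying:

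> For each local object $\sigma$, the left and right actions of $\mathcal O_X$ on the Koszul homology sheaves $\mathcal H_j(t;\mathcal End\,\sigma)$ agree, and these sheaves are quasi-coherent.

For example, let $R$ be any commutative ring, let $I=(t_1,\dots,t_d)$, and let $X$ be an $R/I$-scheme. Every $R$-flat algebroid deforming $\mathcal O_X$ qualifies, because its Koszul homology is $H_j(t;R)\otimes_{R/I}\mathcal O_X$.

An object $M\in D(\mathcal A)$ is *complete* if $R\mathcal Hom_{\mathbb Z[t]}(\mathbb Z[t][t_i^{-1}],M)=0$ for all $i$. Let $D_{qcc}(\mathcal A)$ consist of the complete $M$ for which $\operatorname{gr}M=\mathbb Z\otimes^L_{\mathbb Z[t]}M$ has quasi-coherent cohomology.

**Theorem A.** *Let $\mathcal A$ be a deformation algebroid on a qcqs scheme $X$, and let $Z\subset X$ be closed with quasi-compact complement. The subcategory of $D_{qcc}(\mathcal A)$ of objects supported on $Z$ is generated by one compact object of $D_{qcc}(\mathcal A)$. It is equivalent to $D(\Lambda)$ for a dg algebra $\Lambda$ with bounded cohomology. The compact objects of $D_{qcc}(\mathcal A)$ are the locally perfect complexes on which every $t_i$ is nilpotent.*

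Petit's theorems are the case where $Z=X$ is a smooth complex variety, $d=1$, and $\mathcal A$ is flat and complete over $\mathbb C[[\hbar]]$.

**Theorem B.** *Let $X$ be a qcqs $k$-scheme, $\mathcal R$ a quasi-coherent associative $\mathcal O_X$-algebra (for example $\mathcal O_X$), and $\mathcal C=D_{qc}(X,\mathcal R)$. Then $F_{\mathcal C}$ is a formal moduli problem, and $\theta$ is an equivalence for every Artin $E_2$-algebra. Each of these deformations is the derived category of a dg algebra with bounded cohomology.*

The next result is stronger than earlier ones even in Petit's setting. In [Pe, LV2, BKP], the reduction of the generator modulo $\hbar$ depends on the deformation. For proper varieties it can be chosen once and for all.

**Theorem C.** *In Theorem B, assume $\dim HH^2(\mathcal C)<\infty$, as holds when $X$ is proper and $\mathcal R=\mathcal O_X$. Then $\mathcal C$ has a compact generator $G_0$ that lifts to a compact generator of every curved deformation over an ordinary commutative Artin algebra. It lifts compatibly along every formal deformation over a complete noetherian local $k$-algebra with residue field $k$.*

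*In particular, let $X$ be a smooth proper complex variety. There is one dg algebra $\Lambda_0$ such that, for every DQ-algebroid $\mathcal A$ on $X$,*
$$D_{qcc}(\mathcal A)\simeq D_{cc}(\Lambda_{\mathcal A}),\qquad \Lambda_{\mathcal A}\otimes^L_{\mathbb C[[\hbar]]}\mathbb C\simeq\Lambda_0 .$$
*Here $\Lambda_{\mathcal A}$ is a complete dg $\mathbb C[[\hbar]]$-algebra and $D_{cc}$ denotes complete modules.*

In characteristic $0$, Theorem B needs more than the boundedness hypothesis of [LV2, BKP].

**Theorem D.** *Let $\Lambda$ be a dg $k$-algebra with cohomology bounded above, and let $\mathcal C=D(\Lambda)$.*

*(a) If $\operatorname{char}k=p>0$, then $\theta$ is an equivalence for every ordinary commutative Artin algebra.*

*(b) If $\operatorname{char}k=0$, there is a four-dimensional $\Lambda$ for which $\theta$ is not surjective over $k[\epsilon]$.*

**Sources of the method.** Replacing Koszul complexes by Chevalley–Eilenberg complexes of free nilpotent Lie algebras is the idea of [LV1]. The gluing argument is that of [BV, To], and the passage to complete modules follows [Pe]. The new steps are the homotopy-coherent lifting of these complexes to dg rings (§2), the induction that localizes abstract deformations (§5), and the transfer along finite dg algebras (§§6–7).

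### 1.3. Conventions

Gradings are cohomological. From now on tensor products are derived, and categories are stable $\infty$-categories. An object $G$ *generates* a category if $\operatorname{RHom}(G,M)=0$ implies $M=0$. We write $\mathcal T^c$ for the compact objects of $\mathcal T$, and $\langle K\rangle$ for the smallest localizing subcategory containing $K$.

"Open" means quasi-compact open. A *sheaf of categories* is a presheaf $\mathcal T$ on opens such that $\mathcal T(\emptyset)=0$ and $\mathcal T(U\cup V)=\mathcal T(U)\times_{\mathcal T(U\cap V)}\mathcal T(V)$.

We use two standard theorems.

**(K)** [Ke; HA, §7.1.2] A cocomplete $\mathbb Z$-linear category with a compact generator $G$ is equivalent to $D(\operatorname{REnd}(G)^{op})$.

**(N)** [Ne] Let $\mathcal T$ be compactly generated and let $K\in\mathcal T^c$. The functor $\mathcal T\to\mathcal T/\langle K\rangle$ preserves compact objects and has a fully faithful right adjoint. For each compact $E$ in the quotient, $E\oplus E[1]$ is the image of a compact object.

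## 2. Koszul complexes over noncommutative dg rings

Let $L$ be the free Lie ring on generators $x_1,\dots,x_r$ of weight one. Put $\mathfrak n_c=L/L_{>c}$, a free abelian group of finite rank, and let $\mathsf U_c$ be its enveloping algebra. The Chevalley–Eilenberg complex $\mathsf U_c\otimes\wedge^*\mathfrak n_c$ is a finite free resolution of the trivial module $\mathbb Z$.

Let $B$ be a dg ring. Call $f_1,\dots,f_r\in H^0B$ *nearly central* if each $H^jB$ has a finite filtration by $H^0B$-sub-bimodules such that $f_in=nf_i$ for all elements $n$ of the successive quotients. Let $D_f(B)\subset D(B)$ be the localizing subcategory of those $M$ for which each $f_i$ acts locally nilpotently on $H^*M$.

**Theorem 2.1.** *Suppose $H^jB=0$ for $j>0$ and for $j\ll0$, and let $f_1,\dots,f_r$ be nearly central.*

*(a) For large $c$ there is a morphism $\mathsf U_c\to B$ in the homotopy category of dg rings with $x_i\mapsto f_i$.*

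*(b) For any such morphism, $K=B\otimes_{\mathsf U_c}\mathbb Z$ is a perfect $B$-module that lies in and generates $D_f(B)$.*

**Lemma 2.2.** *Let $M$ be an $\mathfrak n_c$-module having a finite filtration with trivial quotients. Then $\varinjlim_{c'\ge c}H^q(\mathfrak n_{c'},M)=0$ for $q\ge2$.*

*Proof.* By long exact sequences we may assume that $M$ is trivial. The chain complex $\wedge^*\mathfrak n_c$ is a direct sum of weight components. In degree $q$ only the weights $q,\dots,qc$ occur.

In weights $w\le c'$, the complexes $\wedge^*\mathfrak n_{c'}$ and $\wedge^*L$ agree. Since the enveloping algebra of $L$ is a tensor algebra, $\wedge^*L$ has homology only in weights $0$ and $1$. So for $2\le w\le c'$, the weight $w$ part of $\wedge^*\mathfrak n_{c'}$ is a bounded acyclic complex of free abelian groups, hence contractible. Therefore $H^q(\mathfrak n_c,M)\to H^q(\mathfrak n_{qc},M)$ is zero for every $c$. ∎

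*Proof of Theorem 2.1.* (a) Each $\operatorname{ad}f_i$ maps every step of the filtration of $H^0B$ into the next. Thus sufficiently long brackets of the $f_i$ vanish, and we obtain $\mathsf U_c\to H^0B$ for some $c$.

We lift this map through the finite Postnikov tower of $B$. For $m\ge1$, the map $\tau^{\ge-m}B\to\tau^{\ge-m+1}B$ is a square-zero extension by $M[m]$, where $M=H^{-m}B$ [HA, 7.4.1.28]. The obstruction to lifting a map from $\mathsf U_c$ is therefore a derived derivation $\mathsf U_c\to M[m+1]$. Writing $\Omega=\ker(\mathsf U_c\otimes\mathsf U_c\to\mathsf U_c)$, it lies in
$$\operatorname{Ext}^{m+1}_{\mathsf U_c\otimes\mathsf U_c^{op}}(\Omega,M)=HH^{m+2}(\mathsf U_c,M)=H^{m+2}(\mathfrak n_c,M^{\mathrm{ad}}).$$
The last equality is [CE, XIII.5.1]. These identifications and the obstruction are natural in $c$.

The module $M^{\mathrm{ad}}$ has a finite filtration with trivial quotients. By Lemma 2.2, the obstruction vanishes after we increase $c$. Finitely many such increases prove (a).

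(b) The module $K$ is perfect because $\mathbb Z$ is perfect over $\mathsf U_c$.

Let $N$ be a successive quotient of one of the given filtrations. Left and right multiplication by $f_i$ agree on $N$, so these operators commute with each other. Hence $\mathfrak n'=[\mathfrak n_c,\mathfrak n_c]$ kills $N$ on both sides. In particular, every element of $\mathfrak n'$ has nilpotent image in $H^0B$.

We first show $K\in D_f(B)$. As a bimodule, $B$ is a finite extension of shifts of such $N$. It suffices to treat $N\otimes_{\mathsf U_c}\mathbb Z$, which is computed by the complex
$$N\otimes\wedge^*\mathfrak n_c=N\otimes\wedge^*L_1\otimes\wedge^*\mathfrak n'.$$
Filter it by the weight of the last factor. A bracket involving some $x_i$ raises this weight. So the associated graded complex is the tensor product of the ordinary Koszul complex of $f$ on $N$ with the chain complex of $\mathfrak n'$. Left multiplication by $f_i$ is null-homotopic on it. The filtration is finite, so $f_i$ is nilpotent on $H^*(N\otimes_{\mathsf U_c}\mathbb Z)$.

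Now let $M\in D_f(B)$ satisfy $\operatorname{RHom}_B(K,M)=0$. Choose a homogeneous basis $z_1,\dots,z_s$ of $\mathfrak n_c$ with non-increasing weights, ending with the $x_i$. Each $z_i$ acts locally nilpotently on $H^*M$.

Let $\mathsf U^{(j)}=\mathsf U_c/(z_1,\dots,z_j)$. By the Poincaré–Birkhoff–Witt theorem, $z_{j+1}$ is a central non-zero-divisor in $\mathsf U^{(j)}$. The modules $M_j=\operatorname{RHom}_{\mathsf U_c}(\mathsf U^{(j)},M)$ therefore fit into triangles
$$M_{j+1}\to M_j\xrightarrow{z_{j+1}}M_j .$$
By induction on $j$, every $z_i$ acts locally nilpotently on $H^*M_j$. If $M_{j+1}=0$, then $z_{j+1}$ also acts invertibly on $H^*M_j$, so $M_j=0$. Since $M_s=\operatorname{RHom}_B(K,M)=0$, we get $M=M_0=0$. ∎

## 3. Gluing

**Proposition 3.1.** *Let $\rho:\mathcal Q\to\mathcal T$ be a morphism of sheaves of categories on a qcqs scheme $X$. Suppose $X$ has a finite cover by opens $V$ such that, for every open $W\subset V$:*

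*(G1) for each $E\in\mathcal Q(W)$, the object $E\oplus E[1]$ extends to $\mathcal Q(V)$;*

*(G2) the functor $\mathcal T(V)\to\mathcal T(W)$ has a fully faithful right adjoint $j_*$, and its kernel is generated by $\rho K$ for some $K\in\mathcal Q(V)$ with $K|_W=0$.*

*Then for each open $U_0$ there is $G\in\mathcal Q(X)$ with $G|_{U_0}=0$ such that $\rho G$ generates $\ker(\mathcal T(X)\to\mathcal T(U_0))$.*

*Proof.* Start with $G=0$ on $U_0$ and add the members of the cover one at a time. Suppose $G$ has been constructed on $U\supset U_0$. Let $V$ be the next member and put $W=U\cap V$.

By (G1), $G\oplus G[1]$ extends to some $G'\in\mathcal Q(U\cup V)$. The object $K$ of (G2) glues with $0\in\mathcal Q(U)$ to an object $K'$. We claim that $G'\oplus K'$ works on $U\cup V$.

Let $M\in\mathcal T(U\cup V)$ vanish on $U_0$ and be right orthogonal to $\rho G'$ and $\rho K'$. Then $\operatorname{RHom}(\rho K,M|_V)=0$. The fibre of $M|_V\to j_*(M|_W)$ vanishes on $W$ and is right orthogonal to $\rho K$, so it is zero. Thus morphisms into $M$ over $V$ and over $W$ agree, and the sheaf property gives
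$$0=\operatorname{RHom}(\rho G',M)=\operatorname{RHom}(\rho G\oplus\rho G[1],M|_U).$$
Hence $M|_U=0$, and then $M|_V=j_*(M|_W)=0$. ∎

## 4. Proof of Theorem A

Let $\mathcal B=\mathbb Z\otimes_{\mathbb Z[t]}\mathcal A$ be the Koszul dg algebroid. Thus $D(\mathcal B)$ is the category of modules in $D(\mathcal A)$ over the $\mathbb Z[t]$-algebra $\mathbb Z$.

Let $\mathcal T(U)\subset D(\mathcal B|_U)$ consist of the objects with quasi-coherent cohomology. It is closed under direct sums. It is a sheaf, because derived categories of sheaves of modules glue and quasi-coherence is local.

Let $\mathcal Q(U)\subset\mathcal T(U)$ consist of the objects whose restriction to every open $W\subset U$ is compact in $\mathcal T(W)$. This is also a sheaf, because finite limits commute with direct sums.

**Step 1: charts.** A *chart* is an affine open $V$ over which $\mathcal A$ has an object. There we may regard $\mathcal B$ as a sheaf of dg rings. Quasi-coherent sheaves have no higher cohomology on affines. By [St, Tag 0BKT], it follows that for every $M\in\mathcal T(V)$, bounded or not,
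$$H^n(V,M)=\Gamma(V,\mathcal H^nM).\tag{4.1}$$
So $\mathcal B|_V$ is a compact generator of $\mathcal T(V)$, and $\mathcal T(V)\simeq D(B)$ with $B=R\Gamma(V,\mathcal B)$. The cohomology of $B$ lies in degrees $[-d,0]$, and $\mathcal O(V)$ acts centrally on it.

Let $j:W=V_{f_1}\cup\dots\cup V_{f_r}\hookrightarrow V$. Then $Rj_*$ maps $\mathcal T(W)$ into $\mathcal T(V)$. For $r=1$ this holds because (4.1) gives $\mathcal H^nRj_*M=j_*\mathcal H^nM$. The general case follows by Mayer–Vietoris and induction on $r$. Hence $\mathcal T(V)\to\mathcal T(W)$ has a fully faithful right adjoint.

By (4.1), its kernel is $D_f(B)$. By Theorem 2.1, this kernel is generated by a compact object $K$. So $\mathcal T(W)=\mathcal T(V)/\langle K\rangle$. By (N), $\mathcal Q(V)=\mathcal T(V)^c$, and the inclusion $\mathcal Q\subset\mathcal T$ satisfies (G1) and (G2).

**Step 2: a generator over $\mathcal B$.** Proposition 3.1 gives $G\in\mathcal Q(X)$ generating the subcategory of $\mathcal T(X)$ supported on $Z$.

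If $E\in\mathcal Q(U)$ and $M\in\mathcal T(U)$ has bounded cohomology, then $\operatorname{RHom}(E,M)$ is bounded. On a chart this follows from (4.1). Mayer–Vietoris extends it first to opens contained in a chart, and then to all opens. Objects of $\mathcal Q(U)$ have bounded cohomology, since they are locally perfect over $\mathcal B$.

**Step 3: complete modules.** Let $\iota:D(\mathcal B)\to D(\mathcal A)$ be the forgetful functor. Its right adjoint is $R\mathcal Hom_{\mathbb Z[t]}(\mathbb Z,-)\simeq\operatorname{gr}[-d]$. For $E\in\mathcal T(X)$, each $t_i$ acts by zero on $\iota E$, so $\iota E$ is complete. The projection formula gives
$$\iota\operatorname{gr}\iota E\simeq\bigoplus_j\iota E\otimes\wedge^j\mathbb Z^d[j].\tag{4.2}$$
Hence $\iota E\in D_{qcc}(\mathcal A)$.

The functor $\operatorname{gr}$ is conservative on complete objects. Indeed, it is computed by taking successively the cones of the $t_i$, and a complete object on which some $t_i$ is invertible is zero.

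Derived completion is left adjoint to the inclusion of the complete objects, and it does not change $\operatorname{gr}$ [SAG, §7.3]. Thus $D_{qcc}(\mathcal A)$ has coproducts, given by completed direct sums, and $\operatorname{gr}:D_{qcc}(\mathcal A)\to\mathcal T(X)$ preserves them.

The formula
$$\operatorname{RHom}(\iota E,M)=\operatorname{RHom}(E,\operatorname{gr}M[-d])$$
now shows that $\iota$ preserves compact objects. It also shows that $\iota G$ generates the subcategory of $D_{qcc}(\mathcal A)$ supported on $Z$. By (4.2) and Step 2, $\operatorname{REnd}(\iota G)$ is bounded. Now apply (K).

**Step 4: compact objects.** Take $Z=X$. The compact objects form the thick closure of $\iota G$. Locally $\iota\mathcal B$ is a finite free complex over $\mathcal A$. So every compact object is locally perfect, and each $t_i$ is nilpotent on it.

Conversely, let $M$ have these two properties. Then $M$ is complete and $\operatorname{gr}M\in\mathcal Q(X)$, so $\iota\operatorname{gr}M$ is compact. If $t_1^n=0$ on $M$, then $M$ is a summand of the cone of $t_1^n$, which is a finite extension of copies of the cone of $t_1$. Repeating this for $t_2,\dots,t_d$ puts $M$ in the thick closure of $\iota\operatorname{gr}M$. ∎

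## 5. Proof of Theorem B

### 5.1. Base change and patching

Let $A$ be Artin and let $\mathcal D$ be a compactly generated $A$-linear category. For a map $A\to T$, the base change $\mathcal D_T$ is the category of $T$-modules in $\mathcal D$. It is generated by the compact objects $E_T$ with $E\in\mathcal D^c$, and for such $E$,
$$\operatorname{RHom}(E_T,M_T)=T\otimes_A\operatorname{RHom}(E,M).\tag{5.1}$$
For compact $K$ we have $(\mathcal D/\langle K\rangle)_T=\mathcal D_T/\langle K_T\rangle$. We write $\rho$ for reduction to $k$.

**Lemma 5.1.** *(a) $\operatorname{RHom}(E,M)$ has a finite filtration, natural in $E$ and $M$, with quotients of the form $\operatorname{RHom}(\rho E,\rho M)[j]$, $j\ge0$. The projection to the top quotient is the map induced by $\rho$. In particular, $\rho$ is conservative.*

*(b) If a set of compact objects reduces to a generating set of a localizing subcategory $\mathcal L\subset\mathcal D_k$, then it generates $\rho^{-1}\mathcal L$.*

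*(c) Consider an $A$-linear functor between compactly generated categories that preserves colimits and compact objects. If it becomes an equivalence over $k$, it is an equivalence.*

*Proof.* The Postnikov and radical filtrations give a finite filtration of $A$ with quotients $k[j]$, $j\geq0$. Tensor it with $M$ and use $\operatorname{RHom}(E,k\otimes_AM)=\operatorname{RHom}(\rho E,\rho M)$. This proves (a). Part (b) follows from (5.1) and (a). In (c), the functor is fully faithful on compact objects by (5.1) and conservativity of $k\otimes_A-$. Its image generates by (b). ∎

An *elementary extension* is a pullback $A'=A\times_Sk$, where $S=k\oplus k[m]$ and $m\ge1$. Every Artin algebra is obtained from $k$ by finitely many elementary extensions. A functor with contractible value at $k$ is a formal moduli problem exactly when it preserves these pullbacks [DAG, 4.5.1 and 1.1.15].

The next lemma is a form of Milnor patching; compare [DAG, §5.3]. In it, $\mathcal C$ is any compactly generated $k$-linear category in which $\operatorname{RHom}$ between compact objects is bounded above. We write $F=F_{\mathcal C}$.

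**Lemma 5.2.** *Let $A'=A\times_Sk$ be elementary. Fix a point of $F(A)\times_{F(S)}F(k)$, that is, a deformation $\mathcal D$ over $A$ with an isomorphism of deformations $\mathcal D_S\simeq\mathcal C_S$. Put*
$$\mathcal Q=\mathcal D^c\times_{\mathcal C_S^c}\mathcal C^c,\qquad\mathcal I=\operatorname{Ind}\mathcal Q .$$
*The category $\mathcal I$ is $A'$-linear, and the following hold.*

*(a) The functor $\mathcal I_k\to\mathcal C$ is fully faithful. If some object of $\mathcal Q$ maps to a generator of $\mathcal C$, then $\mathcal I$ lies in $F(A')$ and lifts the given point.*

*(b) Every lift $\mathcal E\in F(A')$ is canonically equivalent to $\mathcal I$. The map $F(A')\to F(A)\times_{F(S)}F(k)$ is fully faithful.*

*(c) If $P\in\mathcal D^c$ and $\operatorname{Ext}^{m+1}(\rho P,\rho P)=0$, then $P$ lifts to $\mathcal Q$.*

*Proof.* (a) Consider triples $(N_A,N_S,N_k)$ of bounded above modules with $S\otimes_AN_A\simeq N_S\simeq S\otimes_kN_k$. We claim that each triple is the base change of its fibre product, viewed as an $A'$-module.

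Base change is left adjoint to the fibre product, and the unit is invertible because $A'=A\times_Sk$. So the cone $C$ of the counit is a bounded above triple with zero fibre product. Suppose $C\neq0$. Then $C_A\ne0$; let $n$ be its top cohomological degree. The module $C_k=k\otimes_AC_A$ lies in degrees $\le n$. Since $m\ge1$, the map $H^nC_k\to H^nC_S$ is bijective. But $H^nC_A\oplus H^nC_k\to H^nC_S$ is bijective too, which forces $H^nC_A=0$. This contradiction proves the claim.

For $E,E'\in\mathcal Q$, the complex $\operatorname{RHom}(E,E')$ is the fibre product of three morphism complexes. By (5.1) and Lemma 5.1(a), these form such a triple. The claim shows that $\mathcal I_k\to\mathcal C$ is fully faithful on compact generators. It preserves colimits and compact objects, so it is fully faithful. If its image contains a generator, it is an equivalence. Then $\mathcal I_A\to\mathcal D$ is an equivalence by Lemma 5.1(c).

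(b) There is a canonical functor $\mathcal E\to\mathcal I$. It is the unit of the adjunction between base change and the fibre product of categories of compact objects. The composite $\mathcal E_k\to\mathcal I_k\to\mathcal C$ is an equivalence and the second arrow is fully faithful, so both arrows are equivalences. By Lemma 5.1(c), the unit is an equivalence. Both assertions follow.

(c) Put $P_0=\rho P$. The triangle
$$\operatorname{REnd}(P_0)[m]\to\operatorname{RHom}((P_0)_S,P_S)\to\operatorname{REnd}(P_0)$$
shows that the identity of $P_0$ lifts to a map $(P_0)_S\to P_S$. This map is invertible because $\rho$ is conservative. ∎

### 5.2. The induction

Put $\mathcal C(U)=D_{qc}(U,\mathcal R)$ and $\mathcal C=\mathcal C(X)$. This is the sheaf $\mathcal T$ of §4 for $d=0$ and $\mathcal A=\mathcal R$. By §4, the categories $\mathcal C(U)$ are compactly generated, restrictions have fully faithful right adjoints, and $\operatorname{RHom}$ between compact objects is bounded. Moreover, $\mathcal L_U=\ker(\mathcal C\to\mathcal C(U))$ is generated by a compact object of $\mathcal C$.

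For $\mathcal D\in F(A)$, put $\mathcal D(U)=\mathcal D/\rho^{-1}\mathcal L_U$. Call $\mathcal D$ *good* if:

1. for each open $U$, there is $K^U\in\mathcal D^c$ such that $\rho K^U$ generates $\mathcal L_U$;
2. for each affine open $V$, the object $\mathcal R|_V$ lifts to $\mathcal D(V)^c$.

Under condition 1, Lemma 5.1(b) gives $\mathcal D(U)=\mathcal D/\langle K^U\rangle$. So $\mathcal D(U)$ is a compactly generated deformation of $\mathcal C(U)$, and its formation commutes with base change. The category $\mathcal C$ is good, and base changes of good deformations are good.

**Lemma 5.3.** *If $\mathcal D$ is good, then $U\mapsto\mathcal D(U)^c$ is a sheaf.*

*Proof.* The $\mathcal D(U)$ are quotients of one category, so they form a presheaf. For $W\subset U$, let $j_*$ be right adjoint to the restriction $j^*$.

For $M\in\mathcal D(U)$, consider the triangle $N\to M\to j_*j^*M$. It is characterized by two properties: $N\in\langle K^W|_U\rangle$, and the last term is right orthogonal to $K^W|_U$. By (5.1), reduction preserves both. Hence $j_*$ commutes with $\rho$.

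The functor $\mathcal D(U\cup V)\to\mathcal D(U)\times_{\mathcal D(U\cap V)}\mathcal D(V)$ has a right adjoint, given by the fibre product of the three functors $j_*$. Its unit and counit reduce to those for $\mathcal C$, so they are invertible. Finally, an object over $U\cup V$ is compact exactly when its restrictions to $U$ and $V$ are. This follows from (N) and the pullback square. ∎

**Proposition 5.4.** *If $\mathcal D$ is good in Lemma 5.2, then $\mathcal I$ is a good deformation over $A'$ lifting the given point.*

*Proof.* Both $\mathcal D(U)_S$ and $\mathcal C(U)_S$ are the quotient of $\mathcal D_S\simeq\mathcal C_S$ by $\rho^{-1}\mathcal L_U$. So we may form
$$\mathcal Q(U)=\mathcal D(U)^c\times_{\mathcal C(U)_S^c}\mathcal C(U)^c,\qquad\mathcal I(U)=\operatorname{Ind}\mathcal Q(U).$$
By Lemma 5.3, $\mathcal Q$ is a sheaf. The projection $\rho:\mathcal Q(U)\to\mathcal C(U)$ is conservative. We verify (G1) and (G2) for an affine open $V$ and $W=\bigcup V_{f_i}$.

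Put $B_0=\Gamma(V,\mathcal R)$. The object $\mathcal R|_V$ has no higher self-extensions. By condition 2 and Lemma 5.2(c), it lifts to some $P\in\mathcal Q(V)$. By Lemmas 5.2(a) and 5.1(b), $\mathcal I(V)$ is a deformation of $\mathcal C(V)$ generated by $P$. Thus $\mathcal I(V)=D(B)$ with $B=\operatorname{REnd}(P)^{op}$, and $\rho$ is $B_0\otimes_B-$.

Apply Lemma 5.1(a) with $E=M=P$. The cohomology of $B$ is bounded and lies in non-positive degrees, and $H^0B\to B_0$ is onto. By naturality, each $H^jB$ has a finite bimodule filtration whose quotients are subquotients of $B_0$. The $f_i$ are central in $B_0$, so any lifts of them to $H^0B$ are nearly central.

Theorem 2.1 now gives $K=B\otimes_{\mathsf U_c}\mathbb Z\in\mathcal Q(V)$. Its reduction is $B_0\otimes_{\mathsf U_c}\mathbb Z$. By Theorem 2.1(b) for $B_0$, this generates $D_f(B_0)=\ker(\mathcal C(V)\to\mathcal C(W))$. In particular $K|_W=0$, and (G2) holds.

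Next consider the functor $\mathcal I(V)/\langle K\rangle\to\mathcal I(W)$. Its base change to $k$ is the first arrow in
$$\mathcal C(W)\to\mathcal I(W)_k\to\mathcal C(W).$$
The composite is the identity, and the second arrow is fully faithful by Lemma 5.2(a). So the first arrow is an equivalence. By Lemma 5.1(c), $\mathcal I(V)/\langle K\rangle\simeq\mathcal I(W)$. Now (N) gives (G1).

Proposition 3.1 provides, for each open $U$, an object $K^U\in\mathcal Q(X)$ whose reduction generates $\mathcal L_U$. Taking $U=\emptyset$ and using Lemma 5.2(a), we see that $\mathcal I=\mathcal I(X)$ is a deformation lifting the given point. It satisfies condition 1. For affine $V$, the functor $\mathcal I/\langle K^V\rangle\to\mathcal I(V)$ is an equivalence by Lemma 5.1(c). So $P$ gives condition 2. ∎

*Proof of Theorem B.* By induction on elementary extensions, Proposition 5.4 and Lemma 5.2(b) show that every compactly generated deformation is good. They also show that
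$$F(A')\simeq F(A)\times_{F(S)}F(k).$$
Hence $F$ is a formal moduli problem. The object $K^\emptyset$ is a compact generator of each deformation, and its self-extensions are bounded by Lemma 5.1(a). So (K) applies.

Since $\theta$ is an inclusion of components, it is an equivalence on loop spaces. For $m\ge0$ we obtain
$$F(k\oplus k[m])=\Omega F(k\oplus k[m+1])\simeq\Omega\Psi(k\oplus k[m+1])=\Psi(k\oplus k[m]).$$
Both functors preserve elementary pullbacks, so $\theta$ is an equivalence on all Artin algebras. ∎

*Remark.* The proof that $F$ preserves elementary pullbacks uses only that the base algebras are $\mathbb Z$-linear. It therefore also applies to Artin algebras over a complete noetherian local ring with residue field $k$, including the mixed characteristic setting of [Ku].

## 6. Proof of Theorem C

In §§6–7, an *Artin $R$-algebra* is an Artin $E_\infty$-algebra over $k$ with a map of augmented algebras from $R$.

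**Lemma 6.1 (transfer).** *Let $\Gamma$ be an Artin $R$-algebra that is perfect as an $R$-module. Let $\mathscr S$ be a full subcategory of Artin $R$-algebras that contains $\Gamma$ and contains the target of every map whose source lies in $\mathscr S$. Let $(\mathcal D_T)_{T\in\mathscr S}$ be compactly generated deformations, compatible with base change. If $\mathcal D_\Gamma$ has a compact generator, then there are compact generators $G_T\in\mathcal D_T$ compatible with base change.*

*Proof.* Put $\Gamma_T=\Gamma\otimes_RT$, which lies in $\mathscr S$. Extend the given generator to $\mathcal D_{\Gamma_T}$, where it is again a compact generator. Let $G_T$ be its restriction of scalars to $T$.

Since $\Gamma_T$ is perfect over $T$, restriction preserves compact objects. It commutes with base change along $T\to T'$, because $\Gamma_{T'}=\Gamma_T\otimes_TT'$.

For $T=k$, the right adjoint of restriction is $M\mapsto\Gamma_k^\vee\otimes_kM$. This is conservative because $\Gamma_k\neq0$. So $G_k$ is a generator, and every $G_T$ is one by Lemma 5.1(b). ∎

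*Proof of Theorem C.* Restrict $F$ to ordinary commutative Artin algebras and pass to fundamental groupoids. By Theorem B, the result satisfies the Schlessinger–Rim conditions (S1) and (S2), and its tangent space is $HH^2(\mathcal C)$. This is finite dimensional, so there is a versal formal object [St, Tag 06IW]. It consists of a complete noetherian local ring $(R,\mathfrak m)$ and compatible deformations over the rings $R_n=R/\mathfrak m^{n+1}$.

For every Artin $R$-algebra $T$, the space $\varinjlim_n\operatorname{Map}_R(R_n,T)$ is contractible [SAG, 8.1.2.2 and 17.3.5.7]. So the formal object defines a compatible family $\mathcal D_T$ over all such $T$.

Choose generators $t_1,\dots,t_d$ of $\mathfrak m$ and put $\Gamma=R\otimes_{k[t]}k$. This Koszul algebra is Artin and perfect over $R$. By Theorem B, $\mathcal D_\Gamma$ has a compact generator. Lemma 6.1 gives compatible compact generators $G_T$. Put $G_0=G_k$.

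By versality, every deformation over an ordinary Artin algebra is one of the $\mathcal D_T$, so $G_0$ lifts to it. For a formal deformation, apply versality successively along the tower of Artin quotients of the base. This gives compatible classifying maps and compatible isomorphisms, hence compatible lifts of $G_0$.

Now let $X$ be a smooth proper complex variety, put $\Lambda_0=\operatorname{REnd}(G_0)^{op}$, and let $\mathcal A$ be a DQ-algebroid. There is an equivalence $\mathcal A/\hbar\simeq\mathcal O_X$ [Pe, §2.6]. Put $T_n=\mathbb C[\hbar]/\hbar^{n+1}$, and let $\mathcal D_n$ be the category of $T_n$-modules in $D_{qcc}(\mathcal A)$. These categories are compactly generated by Theorem A, and $\mathcal D_0=D_{qc}(X)$ by (4.2). So $G_0$ has compatible lifts $G_n\in\mathcal D_n$.

Let $G=\varprojlim G_n$ in $D_{qcc}(\mathcal A)$. The two cohomology groups of $\mathbb C\otimes_{\mathbb C[\hbar]}T_n$ give compatible triangles
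$$G_0[1]\to\operatorname{gr}G_n\to G_0 .$$
The transition maps are the identity on the right. They are zero on the left, because they vanish on $\operatorname{Tor}_1^{\mathbb C[\hbar]}(\mathbb C,T_n)$. The functor $\operatorname{gr}$ is a shift of a right adjoint, so it preserves limits. Hence $\operatorname{gr}G\simeq G_0$.

Put $\Lambda_{\mathcal A}=\operatorname{REnd}(G)^{op}$. For $M\in D_{qcc}(\mathcal A)$, the complex $\operatorname{RHom}(G,M)$ is complete, and its derived reduction modulo $\hbar$ is $\operatorname{RHom}(G_0,\operatorname{gr}M)$. In particular, $\Lambda_{\mathcal A}$ is complete and reduces to $\Lambda_0$.

The functor $\operatorname{RHom}(G,-):D_{qcc}(\mathcal A)\to D_{cc}(\Lambda_{\mathcal A})$ preserves coproducts, as can be checked modulo $\hbar$. It is fully faithful on the thick closure of $G$, and it sends the cone $G/\hbar=\iota G_0$ to $\Lambda_{\mathcal A}/\hbar$. Both are compact generators, by the adjunction argument in Step 3 of §4. So the functor is an equivalence. ∎

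## 7. Proof of Theorem D

### 7.1. Characteristic $p$

Regard $F$ as a union of components of $\Psi$. Choose $n\ge1$ with $H^i\Lambda=0$ for $i>n$. Let $R$ be an ordinary commutative Artin algebra and let $\xi\in\Psi(R)$. We show that $\xi\in F(R)$ by induction on the length of $R$. The case $R=k$ is trivial.

**A finite algebra.** By Tate [Ta], $k$ has a free resolution over $R$ that is a commutative dg algebra. It is obtained by adjoining exterior variables in odd homological degrees and divided power variables in positive even homological degrees, finitely many in each degree.

Choose a power $q>n$ of $p$. Let $\Gamma$ be the $R$-span of the monomials that involve only variables of homological degree $\le n$, with all divided power exponents less than $q$.

If $i,j<q\le i+j$, then $p$ divides $\binom{i+j}{i}$. Hence $\Gamma$ is closed under multiplication. It contains every element of homological degree $\le n$. Since $d(y^{(i)})=d(y)\,y^{(i-1)}$, it is also closed under the differential. Thus $\Gamma$ is a commutative dg algebra, finite free over $R$, with $H^0\Gamma=k$ and $H^{-i}\Gamma=0$ for $0<i<n$.

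**Lifting to $\Gamma$.** The Postnikov tower of $\Gamma$ refines to a sequence of elementary extensions with $m>n$. At each stage $\operatorname{Ext}^{m+1}(\Lambda,\Lambda)=0$. Apply Lemma 5.2(c) and (a) repeatedly, using that $\Psi$ preserves elementary pullbacks. We find that $\xi_\Gamma\in F(\Gamma)$, and that $\Lambda$ lifts to a compact generator of this deformation.

**Transfer.** Write $R=A\times_Sk$ as $E_\infty$-algebras, where $A$ is the quotient of $R$ by a minimal nonzero ideal and $S=k\oplus k[1]$. Let $\mathscr S$ consist of the Artin $R$-algebras $T$ with $\xi_T\in F(T)$. It contains $\Gamma$, and by induction it contains $A$, $S$ and $k$.

Lemma 6.1 gives compatible compact generators $G_A,G_S,G_k$. They define an object of the category $\mathcal Q$ of Lemma 5.2 that maps to a generator of $\mathcal C$. So the image of $\xi$ in $F(A)\times_{F(S)}F(k)$ lifts to $F(R)$. Since $\Psi(R)=\Psi(A)\times_{\Psi(S)}\Psi(k)$, this lift is $\xi$. ∎

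### 7.2. Characteristic $0$

Let $\Lambda$ be the exterior algebra on generators $x$ and $\eta$ of degrees $-1$ and $3$, with zero differential. The derivation $\partial_x$ has degree $1$, and the central element $x\eta$ has degree $2$. Both are Hochschild cocycles of total degree $2$. Put
$$\phi=\partial_x+x\eta\in HH^2(\Lambda).$$

For a module $M$, the induced class $\phi_M\in\operatorname{Ext}^2(M,M)$ is the obstruction to lifting $M$ to a first-order deformation with class $\phi$ [Lo; BKP]. If $\phi$ came from a compactly generated deformation, then $\phi_M$ would vanish for the reduction $M$ of every compact object. It therefore suffices to show that $\phi_M\ne0$ for every nonzero perfect $M$.

A finite twisted complex over $\Lambda$ has a finite dimensional endomorphism dg algebra. So idempotents in $H^0$ of that algebra lift to closed idempotents. After splitting off contractible summands, every perfect module is therefore represented by $M=\Lambda\otimes V$, with $V$ finite dimensional and with differential
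$$\delta=xa+\eta y+x\eta\,b .$$
Here $a,y,b\in\operatorname{End}V$ have degrees $2,-2,-1$. The class $\phi_M$ is represented by
$$\partial_x\delta+x\eta=a+\eta b+x\eta .$$
(A different convention for the relative sign is absorbed by $\eta\mapsto-\eta$.)

Suppose this equals $\delta h+h\delta$, where $h=e+xu+\eta u'+x\eta\,u''$ has degree $1$. Then $e$ is odd and $u$ is even. Comparing constant terms gives $a=0$. With Koszul signs,
$$\delta h+h\delta=\eta\,(ye-ey)+x\eta\,(be+eb+uy-yu).$$
Hence $b=ye-ey$, and
$$1_V=be+eb+uy-yu=y(e^2-u)-(e^2-u)y .$$
The ordinary trace of the right side is zero. In characteristic $0$ this forces $V=0$. ∎
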